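# A Short Proof of Bootstrap Validity for High-dimensional Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract** Zhang and Cheng (2017) showed that a multiplier bootstrap gives asymptotically exact critical values for the maximum of exponentially many coordinates of the de-sparsifying Lasso estimator, even when the errors are non-Gaussian. This paper proves their theorem from textbook facts, for both sub-Gaussian and strongly bounded designs. Given the design, the statistic and its bootstrap version apply the same linear forms to two vectors of independent scalars, up to a small remainder. We compare the two by Skorokhod embedding and one application of Itô's formula, using only second derivatives. No high-dimensional central limit theorem, Gaussian comparison theorem or theorem on precision matrix estimation is quoted, and the required anti-concentration and Lasso bounds are proved in full. The same argument covers the studentized and two-sided tests.

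# 1 Introduction

Inference for sparse regression with more variables than observations is often based on the de-sparsifying Lasso estimator of Zhang and Zhang (2014) and van de Geer et al. (2014). Zhang and Cheng (2017), hereafter ZC, used this estimator to test arbitrarily large groups of coefficients. Their main result, Theorem 2.2, states that a Gaussian multiplier bootstrap calibrates the maximum over any group.

The proof in ZC passes through a population Gaussian vector. It replaces the estimated precision matrix by the true one, using the rates of van de Geer et al. (2014), and applies the Gaussian approximation theorem of Chernozhukov et al. (2013). It then returns to the bootstrap law through a covariance estimate, a Gaussian comparison theorem and a comparison of random quantiles. Sharper Gaussian approximations are now available; see Chernozhukov et al. (2022, 2026) and He and Cheng (2026). Substituting one of them leaves the other steps in place, and their own proofs require expansions of third or higher order.

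The closest alternative treatment is Dezeure et al. (2017). Like Zhang and Zhang (2014), they fix the design and work with the nodewise residuals. They bootstrap the whole estimator, assume that the design and these residuals are bounded by constants, and build on the theory of Chernozhukov et al. (2013).

In this paper, we prove the theorem of ZC in two moves. First, we also fix the design. The bootstrap critical value is then exactly the estimated noise level times a fixed number. The true precision matrix does not enter the distributional argument, and there is no second Gaussian law to compare with.

Second, we give a direct proof of the Gaussian approximation that remains. It compares $U\xi$ with $Ue$, where $U$ is a fixed matrix, $\xi$ has i.i.d. entries and $e$ is standard normal. Once each $\xi_i$ is written as a stopped Brownian motion, Itô's formula gives an exact expression for the error. This expression involves only a Hessian and weighted sums of independent indicators, which Hoeffding's lemma controls. There is no Taylor remainder, leave-one-out sum, truncation of the errors or stability estimate for third derivatives.

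Several ingredients are borrowed. Embedding the summands in martingales and using concentration of the quadratic variation is the method of Eldan et al. (2020), who applied it to Wasserstein distance and entropy. We split the time integral as they do. Pairing the Hessian of a smooth maximum with an entrywise covariance error is familiar from Gaussian comparison and Stein kernel bounds (Chatterjee 2005, Chernozhukov et al. 2013, 2022). Invariance principles for many linear forms appear in Harsha et al. (2012). The short proof of the inequality of Nazarov (2003) given below is the one in Chernozhukov and Koike (2026), and the Lasso calculation is standard (Bühlmann and van de Geer 2011, Chapter 6). Our contribution is the second-order argument of Lemma S.1 and the resulting short route to the full theorem.

Section 2 states the results, and the supplement following Section 3 contains the proofs. For a vector or matrix, $\|\cdot\|_\infty$ is the largest absolute entry. We put $\langle A,B\rangle=\sum_{j,k}A_{jk}B_{jk}$. Inequalities between vectors, and sums of a vector and a scalar, are coordinatewise. The positive constants $c,C,\kappa$ and those implicit in $\lesssim$ do not depend on $n$, $p$ or $j$.

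# 2 Main Theory

## 2.1 De-sparsifying Lasso estimator

Let $Y=\mathbf X\beta^0+\epsilon$. The $n\times p$ matrix $\mathbf X=(X_{ij})$ has columns $X_j$ and i.i.d. centered rows $\widetilde X_i$ with covariance $\Sigma$. The errors are i.i.d. with mean zero and variance $\sigma^2$, and are independent of $\mathbf X$. Write $\widehat\Sigma=\mathbf X^T\mathbf X/n$ and $\Theta=\Sigma^{-1}$. Let $s_0$ count the nonzero entries of $\beta^0$, let $s_j$ count the nonzero off-diagonal entries of the row $\Theta_j$, and put $s=\max(1,s_1,\dots,s_p)$.

With $\mathbf X_{-j}$ denoting the design without column $j$, the Lasso and nodewise Lasso estimators are

$$
\begin{aligned}
\widehat\beta&\in\arg\min_\beta\ \{\|Y-\mathbf X\beta\|_2^2/n+2\lambda\|\beta\|_1\},\\
\widehat\gamma_j&\in\arg\min_\gamma\ \{\|X_j-\mathbf X_{-j}\gamma\|_2^2/n+2\lambda_j\|\gamma\|_1\}.
\end{aligned}\tag{1}
$$

Let $\widehat a_j\in\mathbb R^p$ have entry $1$ in position $j$ and the entries of $-\widehat\gamma_j$ elsewhere. Define

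$$
z_j=\mathbf X\widehat a_j,\qquad
\widehat\tau_j^2=\|z_j\|_2^2/n+\lambda_j\|\widehat\gamma_j\|_1,\qquad
\widehat\Theta_j=\widehat a_j/\widehat\tau_j^2 .
$$

The de-sparsifying estimator is $\breve\beta_j=\widehat\beta_j+\widehat\Theta_j^T\mathbf X^T(Y-\mathbf X\widehat\beta)/n$. The population counterpart of $\widehat\gamma_j$ is $\gamma_j=\arg\min_\gamma\mathbb E\|X_j-\mathbf X_{-j}\gamma\|_2^2$.

ASSUMPTION 2.1. *One of the following holds.*

*(i) Sub-Gaussian case: $\mathbb E\exp\{(a^T\widetilde X_1)^2/C\}\le2$ whenever $\|a\|_2\le1$. Here we set $K_0=1$.*

*(ii) Strongly bounded case: $\|\mathbf X\|_\infty\le K_n$ and $\max_j\|\mathbf X_{-j}\gamma_j\|_\infty\le K_n$, where $K_n\ge1$ may grow. Here we set $K_0=K_n$.*

ASSUMPTION 2.2. *All eigenvalues of $\Sigma$ are at least $\kappa$, and $\max_j\Sigma_{jj}\le C$.*

## 2.2 Simultaneous inference procedures

Let $\widehat\sigma^2$ estimate $\sigma^2$, and let $e\sim N(0,I_n)$ be independent of the data. For a nonempty $G\subseteq\{1,\dots,p\}$, the bootstrap statistic and critical value of ZC are

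$$
W_G=\max_{j\in G}\frac{\widehat\sigma\,\widehat\Theta_j^T\mathbf X^Te}{\sqrt n},\qquad
c_G(\alpha)=\inf\{t:P(W_G\le t\mid Y,\mathbf X)\ge1-\alpha\}.
$$

ASSUMPTION 2.3. *We have $c\le\sigma^2\le C$. In case (i), $\mathbb E\exp(\epsilon_1^2/C)\le2$ and $\log^7(pn)/n\le Cn^{-c}$. In case (ii), $\mathbb E\exp(|\epsilon_1|/C)\le2$ and $sK_n^2\log^7(pn)/n\le Cn^{-c}$.*

ASSUMPTION 2.4. *We have $p\to\infty$ and $|\widehat\sigma^2-\sigma^2|\log p=o_P(1)$.*

This is weaker than Assumption 2.4 of ZC, which requires in particular a sequence $\alpha_n\to\infty$ with $\alpha_n/p\to0$ and $P(\alpha_n(\log p)^2|\widehat\sigma^2-\sigma^2|>1)\to0$. Their fourth moment condition in the strongly bounded case is not needed.

Put $\rho=C_0K_0\sqrt{\log(p)/n}$, where $C_0$ is a sufficiently large constant depending only on the constants above.

THEOREM 2.1 (Theorem 2.2 of ZC). *Let Assumptions 2.1–2.4 hold, with tuning parameters satisfying $2\rho\le\lambda,\lambda_j\lesssim\rho$. Suppose that*

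$$
K_0^2s^2\log^3(pn)\log^2(n)/n\to0,\qquad K_0^4s_0^2\log^3(p)/n\to0. \tag{2}
$$

*Then*

$$
\sup_G\sup_{\alpha\in(0,1)}\Big|P\Big(\max_{j\in G}\sqrt n(\breve\beta_j-\beta_j^0)>c_G(\alpha)\Big)-\alpha\Big|\to0 .
$$

The next result includes Theorem 2.3 of ZC. Let $\widehat\omega_{jj}=\widehat\sigma^2\widehat\Theta_j^T\widehat\Sigma\widehat\Theta_j$.

THEOREM 2.2. *Theorem 2.1 remains true if the $j$th terms of the statistic and of $W_G$ are divided by $\sqrt{\widehat\omega_{jj}}$, or replaced by their absolute values, or both.*

REMARK 2.1. We have made three conventions of ZC explicit. Their "suitably chosen" penalties are those with a large enough constant. Their exponential moment bounds are printed with $1$ on the right, which only the zero variable satisfies, so we use the usual $2$. Finally, we take $s\ge1$, as their proof does when it uses $\|\Theta_j\|_1\lesssim\sqrt{s_j}\|\Theta_j\|_2$.

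The last convention matters only in case (ii) with diagonal $\Sigma$, and the statement is false without it. Take independent random signs for $\mathbf X$ and $\epsilon$, with $\beta^0=0$, $\widehat\sigma=1$ and $p=2^{n^2}$. With $s=s_0=0$, all growth conditions would be vacuous. Every Lasso fit vanishes for large $n$, and with probability tending to one every sign vector is a column of $\mathbf X$. For $G=\{1,\dots,p\}$ the statistic is then $\sqrt n$, whereas $W_G=\|e\|_1/\sqrt n$ concentrates at $\sqrt{2n/\pi}$.

REMARK 2.2. Put $M_n=\sqrt{\log(pn)}$ in case (i) and $M_n=K_n$ in case (ii). The proof uses the growth conditions in Assumption 2.3 and (2) only through their immediate consequences

$$
M_n^2\log^5(p)/n\lesssim n^{-c},\qquad (s+s_0)\rho\to0,\qquad s_0\rho^2\sqrt{n\log p}\to0. \tag{3}
$$

Both theorems therefore hold under these weaker conditions.

# 3 Conclusion

We have derived the validity of the bootstrap of ZC from an exact second-order identity, one Gaussian integration by parts and the basic inequality for the Lasso. The argument does not give the optimal rate of Gaussian approximation, which the theorem does not require. It uses the independence of the errors from the design, and we make no claim about the extension to general loss functions in Section 4 of ZC.

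# Supplement: Technical details

Besides Itô's formula and Gaussian integration by parts, we use three classical facts about scalar random variables.

**Skorokhod embedding** (Hall and Heyde 1980, Theorem A.1). Suppose $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb E|\xi|^{2m}<\infty$ for an integer $m\ge1$. On some filtered probability space there are a Brownian motion $B$ and a stopping time $T$ such that $B(T)$ has the law of $\xi$, $\mathbb ET=1$ and $\mathbb ET^m\le C_m\mathbb E|\xi|^{2m}$.

**Hoeffding's lemma and the maximal inequality** (Boucheron et al. 2013, Lemma 2.2 and Section 2.5). A centered variable $V$ with values in an interval of length $L$ satisfies $\mathbb E\exp(xV)\le\exp(x^2L^2/8)$ for all real $x$. If $\mathbb E\exp(xV_j)\le\exp(x^2v/2)$ for all real $x$ and all $j\le N$, then $\mathbb E\max_j|V_j|\le\sqrt{2v\log(2N)}$.

**Bernstein's inequality** (Boucheron et al. 2013, Theorem 2.10). If $V_i$ are i.i.d. with $\mathbb E|V_1|^k\le k!\,va^{k-2}/2$ for all integers $k\ge2$, then for $x>0$,

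$$
P\Big(\Big|\frac1n\sum_{i=1}^nV_i-\mathbb EV_1\Big|>\sqrt{2vx/n}+ax/n\Big)\le2\exp(-x).
$$

We begin with four lemmas. In the first three, $U=(u_{ji})$ is a fixed $d\times n$ matrix whose rows $u_j$ are unit vectors, and

$$
b=\|U\|_\infty\le1,\qquad \ell=\log(2d).
$$

The vector $\xi\in\mathbb R^n$ has i.i.d. entries with mean zero, variance one and a finite moment of order $2m$. Constants in these three lemmas depend only on $m$ and an upper bound for that moment.

LEMMA S.1. *Let $f:\mathbb R^d\to\mathbb R$ be smooth and bounded, with bounded derivatives, and suppose $\sum_{j,k}|\partial_{jk}f|\le H$ everywhere. Then*

$$
|\mathbb Ef(U\xi)-\mathbb Ef(Ue)|\lesssim Hn^{1/m}b\sqrt\ell .
$$

*Proof of Lemma S.1.* Take independent embeddings $(B_i,T_i)$ with the product filtration, so that we may assume $\xi_i=B_i(T_i)$. Define

$$
N(t)=U\big(B_i(t\wedge T_i)\big)_{i\le n},\qquad q(t)=P(T_1>t),\qquad v(t)=\int_t^\infty q(t')\,dt'.
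$$

The martingale $N$ runs from $0$ to $U\xi$, and

$$
d[N_j,N_k](t)=\sum_iu_{ji}u_{ki}\mathbf 1\{T_i>t\}\,dt .
$$

The function $v$ decreases from $\mathbb ET_1=1$ to $0$.

Let $\psi(v,x)=\mathbb Ef(x+\sqrt v\,Ue)$. It solves the heat equation $\partial_v\psi=\frac12\langle\nabla^2\psi,UU^T\rangle$, and its derivatives are bounded and continuous up to $v=0$. Apply Itô's formula to $\psi(v(t),N(t))$. The stochastic integral has mean zero because $\nabla\psi$ is bounded. Taking expectations and letting $t\to\infty$, we obtain by bounded convergence

$$
\mathbb Ef(U\xi)-\mathbb Ef(Ue)=\frac12\int_0^\infty\mathbb E\big\langle\nabla^2\psi(v(t),N(t)),\,R(t)\big\rangle\,dt, \tag{4}
$$

where

$$
R_{jk}(t)=\sum_{i=1}^nu_{ji}u_{ki}\big(\mathbf 1\{T_i>t\}-q(t)\big).
$$

Since $\nabla^2\psi$ is an average of Hessians of $f$, the integrand in (4) is at most $H\,\mathbb E\|R(t)\|_\infty$ in absolute value.

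The summands of $R_{jk}(t)$ are independent and centered, and $\sum_iu_{ji}^2u_{ki}^2\le b^2$. Hoeffding's lemma and the maximal inequality give the first bound below, and the triangle inequality gives the second:

$$
\mathbb E\|R(t)\|_\infty\le b\sqrt\ell,\qquad \mathbb E\|R(t)\|_\infty\le2nb^2q(t).
$$

Use the first for $t\le t_0=n^{1/m}$ and the second for $t>t_0$. Since $\int_{t_0}^\infty q(t)\,dt=\mathbb E(T_1-t_0)_+\le t_0^{1-m}\mathbb ET_1^m$ and $b\le1$,

$$
\int_0^\infty\mathbb E\|R(t)\|_\infty\,dt\le n^{1/m}b\big(\sqrt\ell+2\mathbb ET_1^m\big).\qquad\diamondsuit
$$

To pass from smooth functions to probabilities, fix $y\in\mathbb R^d$ and define, for $\nu>0$,

$$
F(x)=\max_j(x_j-y_j),\qquad F_\nu(x)=\nu^{-1}\log\sum_j\exp\{\nu(x_j-y_j)\}.
$$

The function $F_\nu$ is convex, its gradient $\pi$ is a probability vector, and

$$
F\le F_\nu\le F+\ell/\nu,\qquad \nabla^2F_\nu=\nu\big(\operatorname{diag}(\pi)-\pi\pi^T\big). \tag{5}
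$$

LEMMA S.2 (Nazarov's inequality). *For $y\in\mathbb R^d$ and $\delta>0$,*

$$
P(Ue\le y+\delta)-P(Ue\le y)\le\delta\sqrt{2\ell}.
$$

*Proof of Lemma S.2.* We follow Chernozhukov and Koike (2026, Section 2.1). Put $g(x)=F_\nu(Ux)$, so that $\nabla g=\sum_j\pi_ju_j$. Let $h$ be the distribution function of a smooth, compactly supported density. Gaussian integration by parts for the vector field $h(g)\nabla g$, evaluated at $e$, gives

$$
\mathbb E\big[h'(g)\|\nabla g\|_2^2\big]+\mathbb E\big[h(g)\operatorname{tr}\nabla^2g\big]
=\mathbb E\big[h(g)\,e^T\nabla g\big]\le\mathbb E\|Ue\|_\infty\le\sqrt{2\ell}.
$$

The second term on the left is nonnegative by convexity. Drop it and let $\nu\to\infty$. Outside finitely many hyperplanes, all indices maximizing $u_j^Tx-y_j$ share the same $u_j$, so $\|\nabla g\|_2\to1$ almost everywhere. Bounded convergence gives $\mathbb Eh'(F(Ue))\le\sqrt{2\ell}$. As the density $h'$ is arbitrary, $F(Ue)$ has a density bounded by $\sqrt{2\ell}$. The difference in the lemma is $P(0<F(Ue)\le\delta)$. $\diamondsuit$

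LEMMA S.3. *Let $r$ be a random vector in $\mathbb R^d$, which may depend on $\xi$ in any way. For all $a>0$ and $y\in(-\infty,\infty]^d$,*

$$
|P(U\xi+r\le y)-P(Ue\le y)|\le P\big(\sqrt\ell\,\|r\|_\infty>a\big)+5a+Cn^{1/m}b\,\ell^{5/2}/a^2 .
$$

*Proof of Lemma S.3.* By taking limits, we may assume that $y$ is finite. Put $\delta=a/\sqrt\ell$ and $\nu=\ell/\delta$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By (5), $f=\chi(F_\nu/\delta)$ satisfies

$$
\mathbf 1\{x\le y\}\le f(x)\le\mathbf 1\{x\le y+2\delta\},\qquad
\sum_{j,k}|\partial_{jk}f|\le\frac{\sup|\chi''|}{\delta^2}+\frac{2\nu\sup|\chi'|}{\delta}\lesssim\frac{\ell^2}{a^2}.
$$

On the event $\|r\|_\infty\le\delta$,

$$
U\xi\le y-\delta\ \Longrightarrow\ U\xi+r\le y\ \Longrightarrow\ U\xi\le y+\delta .
$$

Apply Lemma S.1 to the functions $f$ built from $y-3\delta$ and from $y+\delta$. With $D=P(\|r\|_\infty>\delta)+Cn^{1/m}b\,\ell^{5/2}/a^2$, this gives

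$$
P(Ue\le y-3\delta)-D\le P(U\xi+r\le y)\le P(Ue\le y+3\delta)+D .
$$

By Lemma S.2, both Gaussian probabilities are within $3\delta\sqrt{2\ell}\le5a$ of $P(Ue\le y)$. $\diamondsuit$

We now return to the regression model. One calculation handles all $p+1$ Lasso problems.

LEMMA S.4. *Under the assumptions of Theorem 2.1, there are events $\mathcal E_n$, determined by $\mathbf X$ and with $P(\mathcal E_n)\to1$, on which*

$$
\min_j\|z_j\|_2^2\ge\kappa n/2,\qquad \max_j\|z_j\|_\infty\lesssim M_n .
$$

*Moreover, $\|\widehat\beta-\beta^0\|_1\lesssim s_0\rho$ with probability tending to one.*

*Proof of Lemma S.4.* Let $a_j$ have entry $1$ in position $j$ and the entries of $-\gamma_j$ elsewhere, and put $\eta_j=\mathbf Xa_j=(\eta_{ij})_{i\le n}$. The normal equations say that $\mathbb EX_{1k}\eta_{1j}=0$ for $k\ne j$. Hence $a_j$ is proportional to $\Theta_j$, and $\gamma_j$ has $s_j$ nonzero entries. Also

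$$
\kappa\|a_j\|_2^2\le\mathbb E\eta_{1j}^2\le\Sigma_{jj}\le C. \tag{6}
$$

Thus the $\eta_{ij}$ are uniformly sub-Gaussian in case (i). In case (ii), $|\eta_{ij}|\le2K_n$.

Consider the $2p^2$ products $X_{1j}X_{1k}$, $X_{1k}\eta_{1j}$ with $k\ne j$, and $X_{1j}\epsilon_1$. Each satisfies Bernstein's condition with $v,a\lesssim K_0^2$. In case (i), each is a product of two sub-Gaussian variables. In case (ii), the first two kinds are bounded by $2K_n^2$ and have second moment at most $CK_n^2$, while $\mathbb E|X_{1j}\epsilon_1|^k\le2\,k!\,(CK_n)^k$.

Take $x=3\log p$ in Bernstein's inequality, and note that $K_0^2\log(p)/n\to0$ by (3). For large $C_0$ and $n$, with probability at least $1-4/p$,

$$
\|\widehat\Sigma-\Sigma\|_\infty\le\rho,\qquad
\max_j\|\mathbf X_{-j}^T\eta_j\|_\infty/n\le\rho,\qquad
\|\mathbf X^T\epsilon\|_\infty/n\le\rho. \tag{7}
$$

Let $\mathcal E_n$ be the event that the first two bounds hold and that all $|X_{ij}|$ and $|\eta_{ij}|$ are at most a large constant times $M_n$. The last requirement is automatic in case (ii), and holds with probability tending to one in case (i) by a union bound. On $\mathcal E_n$,

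$$
\|\mathbf Xv\|_2^2/n\ge\kappa\|v\|_2^2-\rho\|v\|_1^2\qquad\text{for all }v\in\mathbb R^p. \tag{8}
$$

Take any of the problems in (1), and write $Z$ for its design and $\mu$ for its penalty. Its target, $\beta^0$ or $\gamma_j$, has a support $J$ of size $k\le\max(s_0,s)$. Its noise $\zeta$, which is $\epsilon$ or $\eta_j$, satisfies $\|Z^T\zeta\|_\infty/n\le\mu/2$ under the corresponding bound in (7). Let $v$ be the estimator minus the target. Comparing the objective at these two points gives

$$
0\le\|Zv\|_2^2/n\le\mu\|v\|_1+2\mu(\|v_J\|_1-\|v_{J^c}\|_1)=\mu(3\|v_J\|_1-\|v_{J^c}\|_1).
$$

Therefore $\|v\|_1^2\le16\|v_J\|_1^2\le16k\|v\|_2^2$. Since $Z$ consists of columns of $\mathbf X$, (8) yields

$$
(\kappa-16k\rho)\|v\|_1^2\le16k\|Zv\|_2^2/n\le48k\mu\|v\|_1 .
$$

By (3), $\|v\|_1\lesssim k\rho$ for large $n$. This proves the assertion about $\widehat\beta$.

It also shows that $\max_j\|\widehat a_j-a_j\|_1\le1$ on $\mathcal E_n$ for large $n$. Hence $\|z_j\|_\infty\le\|\eta_j\|_\infty+\|\mathbf X\|_\infty\lesssim M_n$. Finally, $\|\widehat a_j\|_2\ge1$, and $\|\widehat a_j\|_1\le1+\sqrt{s+1}\,\|a_j\|_2\lesssim\sqrt s$ by (6). So (8) gives $\|z_j\|_2^2/n\ge\kappa-O(s\rho)\ge\kappa/2$ for large $n$. $\diamondsuit$

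*Proof of Theorem 2.1.* We work on $\mathcal E_n$. Since $P(\widehat\sigma=0)\to0$, we may redefine $\widehat\sigma$ on that event and assume $\widehat\sigma>0$.

*Step 1: reduction to linear forms.* The optimality conditions for $\widehat\gamma_j$ are

$$
\|\mathbf X_{-j}^Tz_j\|_\infty\le n\lambda_j,\qquad
\widehat\gamma_j^T\mathbf X_{-j}^Tz_j=n\lambda_j\|\widehat\gamma_j\|_1 .
$$

The second gives $z_j^TX_j=n\widehat\tau_j^2$. Define $u_j=z_j/\|z_j\|_2$ and $w_j=\|z_j\|_2/(\sqrt n\,\widehat\tau_j^2)>0$. Both depend only on $\mathbf X$. Substituting into the definitions of $\breve\beta_j$ and $W_G$,

$$
\sqrt n(\breve\beta_j-\beta_j^0)=w_j(u_j^T\epsilon+\Delta_j),\qquad
W_G=\widehat\sigma\max_{j\in G}w_ju_j^Te, \tag{9}
$$

where $\Delta_j=-u_j^T\mathbf X_{-j}(\widehat\beta-\beta^0)_{-j}$. With $\xi=\epsilon/\sigma$, we therefore have

$$
S_j:=\frac{\sqrt n(\breve\beta_j-\beta_j^0)}{\widehat\sigma w_j}=u_j^T\xi+r_j,\qquad
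r_j=\Big(\frac{\sigma}{\widehat\sigma}-1\Big)u_j^T\xi+\frac{\Delta_j}{\widehat\sigma}.
$$

Append the negatives $(u_{p+j},S_{p+j},r_{p+j})=-(u_j,S_j,r_j)$. Then $S=U\xi+r$, with $d=2p$ and $\ell=\log(4p)$.

Given $\mathbf X$, the entries of $\xi$ are still i.i.d., and each of their moments is bounded uniformly in $n$. Lemma S.4 gives $b\lesssim M_n/\sqrt n$. Fix an integer $m>2/c$. By (3), uniformly on $\mathcal E_n$,

$$
n^{1/m}b\,\ell^{5/2}\lesssim n^{1/m-c/2}\to0. \tag{10}
$$

*Step 2: the remainder.* Apply Lemma S.3 conditionally on $\mathbf X$ with zero remainder, letting $n\to\infty$ and then $a\to0$. Together with the Gaussian tail bound, this shows that, uniformly on $\mathcal E_n$,

$$
P(\|U\xi\|_\infty>2\sqrt\ell\mid\mathbf X)\le d\exp(-2\ell)+o(1)=o(1).
$$

By the first optimality condition and Lemma S.4, with probability tending to one,

$$
\max_j|\Delta_j|\le\max_j\frac{n\lambda_j\|\widehat\beta-\beta^0\|_1}{\|z_j\|_2}\lesssim\sqrt n\,s_0\rho^2 .
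$$

Assumption 2.4 and (3) now give

$$
\sqrt\ell\,\|r\|_\infty=O_P\big(\ell\,|\sigma/\widehat\sigma-1|+s_0\rho^2\sqrt{n\ell}\big)=o_P(1). \tag{11}
$$

*Step 3: calibration.* Let $Q$ be the $(1-\alpha)$-quantile of $\max_{j\in G}w_ju_j^Te$ given $\mathbf X$. By (9), $c_G(\alpha)=\widehat\sigma Q$. Put $y_j=Q/w_j$ for $j\in G$ and $y_j=\infty$ otherwise. Then $y$ depends only on $\mathbf X$, and

$$
\max_{j\in G}\sqrt n(\breve\beta_j-\beta_j^0)\le c_G(\alpha)\quad\Longleftrightarrow\quad S\le y .
$$

A maximum of finitely many nondegenerate normal variables has no atoms, so $P(Ue\le y\mid\mathbf X)=1-\alpha$ exactly. Apply Lemma S.3 given $\mathbf X$ and integrate over $\mathcal E_n$. By (10), for every $a>0$ the error in Theorem 2.1 is at most

$$
P(\mathcal E_n^c)+P\big(\mathcal E_n,\ \sqrt\ell\,\|r\|_\infty>a\big)+5a+Cn^{1/m-c/2}/a^2 .
$$

This bound involves neither $G$ nor $\alpha$. By (11) it tends to $5a$, and $a$ is arbitrary. $\diamondsuit$

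*Proof of Theorem 2.2.* Only the choice of $y$ in Step 3 changes. Since $\sqrt{\widehat\omega_{jj}}=\widehat\sigma w_j$, the studentized statistic is $\max_{j\in G}S_j$ and its bootstrap version is $\max_{j\in G}u_j^Te$. For $j\in G$, take $y_j$ to be the conditional $(1-\alpha)$-quantile of the latter. For either two-sided test, use the quantile of the corresponding maximum of absolute values and also set $y_{p+j}=y_j$. In each case $y$ depends only on $\mathbf X$, the test accepts exactly when $S\le y$, and $P(Ue\le y\mid\mathbf X)=1-\alpha$. $\diamondsuit$
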